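\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The irregularity strength of large regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{irregularity strength} $s(G)$ of a graph $G$ is the least $k$ for which the edges of $G$ can be given weights from $\{1,\ldots,k\}$ so that no two vertices have the same weighted degree. In 1987 Faudree and Lehel conjectured that there is a constant $C$ such that $s(G)\leq \frac nd+C$ for every $d$-regular graph $G$ of order $n$ with $d\geq2$. We prove this for each fixed $d\geq3$ and all sufficiently large $n$, and in this range we determine $s(G)$ exactly. The proof divides the vertex set into many parts of comparable size and reduces the problem to controlling one total for each part.
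\end{abstract}

\section{Introduction}

A \emph{weighting} of a simple graph $G$ is a function $w:E(G)\to\mathbb Z$, and the \emph{weighted degree} $w(v)$ of a vertex $v$ is the sum of the weights of the edges at $v$. A weighting is \emph{irregular} if its weighted degrees are all distinct. The \emph{irregularity strength} $s(G)$, introduced by Chartrand et al.\ \cite{CJLORS}, is the least $k$ such that $G$ has an irregular weighting with weights in $\{1,\ldots,k\}$.

If $G$ is $d$-regular of order $n$, then counting the possible weighted degrees gives $s(G)\geq\frac{n+d-1}{d}$. Faudree and Lehel \cite{FL} proved that $s(G)\leq\lceil\frac n2\rceil+9$ for $d\geq2$, and conjectured that $s(G)\leq\frac nd+C$ for an absolute constant $C$. Their bound settles the case $d=2$. Following work of Frieze, Gould, Karo\'nski and Pfender \cite{FGKP}, Przyby{\l}o \cite{P08} showed that $s(G)<16\frac nd+6$, and Kalkowski, Karo\'nski and Pfender \cite{KKP} improved this to $6\lceil\frac nd\rceil$. Exact values are known for special families, such as disjoint unions of equal complete graphs \cite{JT}. The strongest general result we know of is due to Przyby{\l}o and Wei and builds on \cite{P22}.

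\begin{theorem}[\cite{PW}]\label{t:PW}
For each $\beta\in(0,\frac14)$ there is a constant $C$ such that every $d$-regular graph $G$ of order $n$ with $d\geq2$ satisfies $s(G)\leq\frac nd(1+Cd^{-\beta})+28$. Also, for each $\varepsilon>0$, we have $s(G)\leq\frac nd+28$ whenever $n$ is sufficiently large and $d\geq n^{0.8+\varepsilon}$.
\end{theorem}

Theorem~\ref{t:PW} is effective when $d$ is large. When $d\geq3$ is fixed, all of the upper bounds above exceed the conjectured one by a multiple of $n$, even for cubic graphs. Our main result determines $s(G)$ in this regime.

\begin{theorem}\label{t:main}
For each $d\geq3$ there is an $n_0$ such that every $d$-regular graph $G$ of order $n\geq n_0$ satisfies
\[s(G)=\begin{cases}
\lceil\frac{n+d-1}{d}\rceil&\text{if $n\equiv0,1\pmod 4$,}\\[1mm]
\lceil\frac{n+d}{d}\rceil&\text{if $n\equiv2,3\pmod 4$.}
\end{cases}\]
In particular, $s(G)<\frac nd+2$.
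\end{theorem}

Thus the conjecture holds for every class of regular graphs of bounded degree. Theorems~\ref{t:PW} and~\ref{t:main}, with \cite{FL} for $d=2$, also show that $s(G)\leq(1+o(1))\frac nd+28$ as $n\to\infty$, uniformly for all $d\geq2$. We do not prove the conjecture in full, since $n_0$ depends on $d$.

It is convenient to let weights start at $0$. For $n\geq0$ define
\[T_n=\begin{cases}\{0,\ldots,n-1\}&\text{if $n\equiv0,1\pmod4$,}\\
\{0,\ldots,n-2\}\cup\{n\}&\text{if $n\equiv2,3\pmod4$,}\end{cases}\]
and for $n\geq1$ let $s_n=\lceil\frac1d\max T_n\rceil$. The elements of $T_n$ have an even sum, and Theorem~\ref{t:main} asserts that $s(G)=s_n+1$. Most of our work goes into the following result.

\begin{theorem}\label{t:large}
For each $d\geq3$ there is an $\ell$ such that, for each $B\geq0$, the following holds for all $n\geq n_1(d,B)$. Let $G$ be a $d$-regular graph of order $n$ in which at most $B$ vertices lie in components of order less than $2\ell$. Then $G$ has a weighting with weights in $\{0,\ldots,s_n\}$ whose set of weighted degrees is $T_n$.
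\end{theorem}

Our approach resembles a construction of Sperner partition systems by Gowty and Horsley \cite{GH}. They divide a ground set into many equal parts, and distribute objects of a few types evenly so that each colour has the correct \emph{total} degree on each part. A rebalancing lemma, derived from a theorem of Bryant \cite{Bryant}, then corrects the individual degrees. In our proof the parts are connected pieces of $G$, the objects are stars, and the total that must be correct on a part is an alternating sum of weighted degrees. Bryant's theorem needs symmetry that $G$ does not have, so we rebalance along a spanning tree of each part instead.

We borrow several ideas. Labelling an edge $uv$ according to whether $x_u+x_v>1$, for random numbers $x_u$ and $x_v$, is a standard device in this area (see \cite{FGKP,AW}). Ma and Xie \cite{MX} corrected degree counts by local changes in a related problem. Reserving small structures to remove a final error is an instance of the absorbing method \cite{RRS}.

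Section~\ref{S:prelim} contains the rebalancing lemma and two results that we quote. We prove Theorem~\ref{t:large} in Section~\ref{S:large}. In Section~\ref{S:small} we deal with small components and deduce Theorem~\ref{t:main}. We finish with some remarks on what remains open.

\section{Preliminaries}\label{S:prelim}

From now on $d\geq3$ is fixed, and \emph{the constants implicit in $O(\cdot)$ depend only on $d$}. The \emph{degree set} of a weighting is its set of weighted degrees. A \emph{signing} of a bipartite graph is a proper vertex colouring $\sigma$ with colours $1$ and $-1$. The following well-known fact is our rebalancing lemma.

\begin{lemma}\label{l:route}
Let $F$ be a connected graph of order at most $m$, and let $y:V(F)\to\mathbb Z$ satisfy $|y(v)|\leq Y$ for all $v$. Suppose that either $F$ has a signing $\sigma$ with $\sum_v\sigma(v)y(v)=0$, or $F$ is not bipartite and $\sum_v y(v)$ is even. Then $F$ has a weighting $w$ with $w(v)=y(v)$ for each vertex $v$ and $|w(e)|\leq2mY$ for each edge $e$.
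\end{lemma}

\begin{proof}
Take a rooted spanning tree of $F$ with signing $\sigma$, and let $\eta=\sum_v\sigma(v)y(v)$. If $\eta=0$, give the edge from each nonroot vertex $u$ to its parent the weight $\sigma(u)\sum\sigma(v)y(v)$, where the sum is over $u$ and its descendants. Give all other edges weight $0$. This realises $y$ with weights of absolute value at most $\sum_v|y(v)|$.

If $\eta\neq0$, then $\eta$ is even and some edge $uu'$ has $\sigma(u)=\sigma(u')$. Give this edge the weight $\frac12\sigma(u)\eta$, subtract that weight from $y(u)$ and $y(u')$, and use the tree as before. The subtraction at most doubles $\sum_v|y(v)|$.
\end{proof}

\begin{lemma}[see \cite{KW}]\label{l:leaves}
Every connected graph of order $m$ with minimum degree at least $3$ has a spanning tree with at least $\frac m4$ leaves.
\end{lemma}

\begin{lemma}[\cite{Haxell}]\label{l:haxell}
Let $\Delta\geq1$. If the vertex set of a graph of maximum degree at most $\Delta$ is partitioned into sets of size at least $2\Delta$, then some independent set contains a vertex from each of these sets.
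\end{lemma}

We also use the fact that a graph without isolated vertices has a spanning subgraph whose components are stars, each with at least one edge. Any minimal spanning subgraph without isolated vertices has this form.

\section{Proof of Theorem~\ref{t:large}}\label{S:large}

Throughout this section $\ell$ is sufficiently large in terms of $d$, $R=\max\{\ell^3,2^{dB}\}$, and $n$ is sufficiently large in terms of $d$, $\ell$ and $B$. Let $G$ satisfy the hypotheses of Theorem~\ref{t:large}, and put
\[s=s_n,\qquad L=s-2R,\qquad I=\{dR,\ldots,dR+dL-1\}.\]
Then $I\subseteq T_n$. Each element of $T_n\setminus I$ is either \emph{low}, meaning that it lies in $[0,dR)$, or \emph{high}, meaning that it lies in $[ds-dR,ds]$.

The low and high values will be given to a bounded number of vertices. All edges not incident with these vertices will initially have weights in $[R,s-R]$, which leaves room for later changes. Lemma~\ref{l:parts} divides the remaining vertices into parts. Lemmas~\ref{l:labels} and~\ref{l:close} produce weighted degrees that are within $O(1)$ of a bijection to $I$. We then correct the total on each part and apply Lemma~\ref{l:route}.

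Let $G_0$ be the union of the components of order less than $2\ell$, and give its edges the distinct weights $1,2,4,\ldots$. Its weighted degrees are then distinct and less than $2^{dB}$, and so they are low. Let $U$ be the set of elements of $T_n\setminus I$ not used in this way. Note that $|U|\leq3dR$.

\begin{lemma}\label{l:parts}
There is a constant $c=c(d)>0$ for which we can find a set $Z\subseteq V(G)\setminus V(G_0)$ with $|Z|=|U|$, a partition $\{P_1,\ldots,P_q\}$ of the vertex set of $G'=G-V(G_0)-Z$, a spanning tree $F_k$ of each $G[P_k]$, and a set $D$ of edges of these trees, such that
\begin{itemize}
\item[\textup{(a)}] $\ell\leq|P_k|\leq2d\ell$ for each $k$;
\item[\textup{(b)}] $F_k$ contains at least $c|P_k|$ edges of $D$ for each $k$; and
\item[\textup{(c)}] any two members of $Z\cup D$ are at distance at least $6$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:leaves} to each component of $G-V(G_0)$. The resulting trees have at least $\frac14(n-B)$ leaves in all. As $n$ is large, we can greedily choose $|U|$ of these leaves at pairwise distances greater than $2d\ell+12$. Let them form $Z$. Deleting $Z$ leaves each tree connected, and removes at most a quarter of its vertices because the vertices of $Z$ have disjoint closed neighbourhoods.

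Root each of the remaining trees. While at least $\ell$ of its vertices remain, cut off a minimal subtree of order at least $\ell$ that consists of a vertex and its remaining descendants. Such a subtree has order at most $d\ell$. Attach the final remainder, which has fewer than $\ell$ vertices, to the last subtree cut off. This gives trees $F_1,\ldots,F_q$ satisfying (a).

Each $F_k$ is within distance $5$ of at most one vertex of $Z$, so all but $O(1)$ of its edges are at distance at least $6$ from $Z$. Say that two such edges, in the same tree or in different trees, conflict if they are at distance at most $5$. Each edge has at most $\Delta=O(1)$ conflicts. Divide the eligible edges of each $F_k$ into groups of size $2\Delta$, discarding fewer than $2\Delta$ of them. By Lemma~\ref{l:haxell} we can choose one edge from each group with no conflicts among those chosen. These edges form $D$.
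\end{proof}

We now fix some notation for the rest of the section. Assign the elements of $U$ bijectively to the vertices of $Z$, and call each vertex of $Z$ low or high accordingly. If $z$ is assigned a low value $t$, give one edge at $z$ weight $t$ and the others weight $0$. If $t$ is high, give one edge at $z$ weight $s-(ds-t)$ and the others weight $s$. These weights, and those on $G_0$, will never change. The graph $G'$ has exactly $dL$ vertices, and it remains to give them the degree set $I$.

Let $a=\lceil\ell^{2/3}\rceil$. In each $F_k$ choose $2a+2$ edges of $D$ and call them \emph{absorbers}. List the absorbers so that those in $F_1$ come first, then those in $F_2$, and so on. The other edges of $D$ are \emph{sites}. Since $\frac{L}{2\ell}\leq q\leq\frac{dL}{\ell}$, there are $O(\ell^{-1/3}L)$ absorbers and at least $cL$ sites.

By Lemma~\ref{l:parts}(c), each vertex of $G'-V(D)$ has at most two neighbours in $V(D)\cup Z$. As $d\geq3$, the graph $G'-V(D)$ has no isolated vertex. So we can fix a family $\mathcal S$ of vertex-disjoint stars covering $V(G')$ in which each edge of $D$ is a star on its own. In a star with one edge, we designate one end as the centre and the other as a leaf. An edge of $G$ that meets $V(G')$ and is not in any of these stars is a \emph{base edge}.

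A \emph{labelling} gives each base edge $e$ a label $\lambda(e)\in\{0,1\}$, and each star $S\in\mathcal S$ with $j$ edges a label $\lambda(S)\in\{0,\ldots,j-1\}$. We require that base edges meeting an absorber or a low vertex of $Z$ have label $0$, and that those meeting a high vertex of $Z$ have label $1$. Given also a parameter $\xi(S)\in[0,1)$ for each star, define
\[\omega(e)=\begin{cases}\lambda(e)&\text{if $e$ is a base edge,}\\
\frac1j\bigl(\lambda(S)+\xi(S)\bigr)&\text{if $e$ lies in a star $S\in\mathcal S$ with $j$ edges.}\end{cases}\]
For $v\in V(G')$, let $\omega(v)$ be the sum of $\omega(e)$ over the edges at $v$.

Suppose that $v$ lies in a star $S$ with $j$ edges, and let $b(v)$ be the sum of the labels of the base edges at $v$. As $\xi(S)$ runs through $[0,1)$, the value $\omega(v)$ runs linearly through an interval $J_v$. This interval is $b(v)+\lambda(S)+[0,1)$ if $v$ is the centre, and $b(v)+\frac1j\lambda(S)+[0,\frac1j)$ if $v$ is a leaf. In both cases $J_v\subseteq[i,i+1)$ for some $i\in\{0,\ldots,d-1\}$, which we call the \emph{class} of $v$. Let $N_i$ be the number of vertices of class $i$, and define
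\[\varphi(x)=\frac1L\sum_{v\in V(G')}\frac{\mathbf 1_{J_v}(x)}{|J_v|}\qquad\text{for $x\in[0,d)$}.\]
The function $\varphi$ depends only on the labelling. It is constant on each of the equal cells $[\frac{r}{d!},\frac{r+1}{d!})$, and $\int_i^{i+1}\varphi=N_i/L$.

For each site $uv$, fix which end is $u$, and list the neighbours of $u$ other than $v$ as $u_1,\ldots,u_{d-1}$. For $i\in\{0,\ldots,d-1\}$, the site is in \emph{state $i$} if
\begin{itemize}
\item the edges $uu_1,\ldots,uu_i$ have label $1$;
\item all other base edges meeting $\{u,v,u_1,\ldots,u_{d-1}\}$ have label $0$; and
\item every star of $\mathcal S$ centred at one of $u_1,\ldots,u_{d-1}$ has label $0$.
\end{itemize}
In this case $u$ has class $i$, the vertices $u_1,\ldots,u_i$ have class $1$, and $v,u_{i+1},\ldots,u_{d-1}$ have class $0$. A site need not be in any state.

\begin{lemma}\label{l:labels}
There is a constant $\delta=\delta(d)>0$ and a labelling such that
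\begin{itemize}
\item[\textup{(a)}] $|N_i-L|\leq1$ for each class $i$;
\item[\textup{(b)}] $\varphi(x)=1+O(\ell^{-1/3})$ for all $x\in[0,d)$; and
\item[\textup{(c)}] at least $\delta L$ sites are in each of the $d$ states.
\end{itemize}
\end{lemma}

\begin{proof}
Take independent variables, uniform on $[0,1]$, as follows: a variable $x_v$ for each $v\in V(G')$, and $j-1$ auxiliary variables for each star with $j$ edges. A base edge $uv$ whose label is not already prescribed receives label $1$ exactly when $x_u+x_v>1$. A star with centre $v$ is labelled with the number of its auxiliary variables that exceed $1-x_v$.

Call a vertex of $G'$ \emph{ordinary} if none of the base edges at it has a prescribed label. All but $O(\ell^{-1/3}L)$ vertices of $G'$ are ordinary. We use the fact that the number of $r$ independent uniform variables exceeding a further independent uniform variable is uniform on $\{0,\ldots,r\}$.

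If $v$ is an ordinary centre of a star $S$, then $b(v)+\lambda(S)$ is therefore uniform on $\{0,\ldots,d-1\}$. If $v$ is an ordinary leaf of a star $S$ with $j$ edges, then $b(v)$ is uniform on $\{0,\ldots,d-1\}$ and $\lambda(S)$ is uniform on $\{0,\ldots,j-1\}$. These two are independent, because no base edge joins $v$ to the centre of $S$. In both cases $\mathbf 1_{J_v}(x)/|J_v|$ has expectation $\frac1d$ for every $x\in[0,d)$. Since $G'$ has $dL$ vertices, the expectation of $\varphi(x)$ is $1+O(\ell^{-1/3})$.

The intervals $J_u$ and $J_v$ are independent when $u$ and $v$ are at distance at least $3$, so $\varphi(x)$ has variance $O(1/L)$. Applying Chebyshev's inequality to each of the $O(1)$ cells, we see that (b) holds with probability tending to $1$ as $n\to\infty$.

A site $uv$ is in state $i$ whenever the following all hold:
\begin{itemize}
\item $x_u\in(0.8,0.9)$ and $x_{u_1},\ldots,x_{u_i}\in(0.2,0.3)$;
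\item the variables of all other vertices within distance $2$ of $u$ are less than $0.1$; and
\item the auxiliary variables of the stars centred at $u_1,\ldots,u_{d-1}$ are less than $0.1$.
\end{itemize}
The probability of this event is bounded below in terms of $d$, and by Lemma~\ref{l:parts}(c) these events are independent for different sites. There are at least $cL$ sites. Hence, for a suitable $\delta=\delta(d)>0$, some labelling satisfies (b) and has at least $2\delta L$ sites in each state.

For this labelling $N_i=L+O(\ell^{-1/3}L)$. We can switch a site between states $0$ and $i\geq1$ by relabelling $uu_1,\ldots,uu_i$, and this does not affect any other site. Let $\mathbf e_0,\ldots,\mathbf e_{d-1}$ be the standard basis vectors. A switch from state $0$ to state $i$ adds
\[(\mathbf e_i-\mathbf e_0)+i(\mathbf e_1-\mathbf e_0)\]
to $(N_0,\ldots,N_{d-1})$, and the reverse switch subtracts this vector. For each $i\geq2$, use switches between states $0$ and $i$ to make $N_i=L$. Then use switches between states $0$ and $1$ to make $|N_1-L|\leq1$. Since $\sum_iN_i=dL$, we obtain (a).

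This takes $O(\ell^{-1/3}L)$ switches, which is fewer than $\delta L$. So enough sites are always available, and (c) holds at the end. Each switch changes $\varphi$ by $O(1/L)$, so (b) still holds.
\end{proof}

We next choose the parameters, spreading the stars of each type as evenly as possible. It is important that the error in part (a) below does not depend on $\ell$ or $R$.

\begin{lemma}\label{l:close}
We can extend the weights already chosen to a weighting $w$ of $G$ in which every edge of $G'$ has weight in $[R,s-R]$, and find a bijection $t:V(G')\to I$, such that
\begin{itemize}
\item[\textup{(a)}] $t(v)=w(v)+O(1)$ for each $v\in V(G')$;
\item[\textup{(b)}] if $uv$ is an absorber, then $w(u)=w(v)$ and $|t(u)-t(v)|=1$; and
\item[\textup{(c)}] the values of $t$ on the ends of any two consecutive absorbers differ by at most $\Gamma$, where $\Gamma=O(\ell^{1/3})$.
\end{itemize}
\end{lemma}

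\begin{proof}
Take the labelling given by Lemma~\ref{l:labels}. Call a star \emph{marked} if it contains a neighbour of $Z$, and \emph{flexible} if it is a site that is in some state. No edge of $D$ is marked.

Order the vertices of each star with the centre first. The \emph{type} of a star that is not flexible records its label, the list of classes of its vertices, whether it is marked, and whether it is an absorber. There are $O(1)$ types, and the absorbers form a single type. If a type has $M$ stars, give them the parameters $(r-\frac12)/M$ for $r=1,\ldots,M$. For the absorbers, do this in the order of our list. The vertices in a given position in the stars of a given type share an interval $J$. For every $x$, the number of them with $\omega(v)\leq x$ is within $1$ of $M|J\cap[0,x]|/|J|$.

We use the flexible stars to cancel the variation in $\varphi$. Let $f_iL$ be the number of sites in state $i$. For $\xi\in[0,1)$ define $\psi_i(\xi)=N_i/L-\varphi(i+\xi)$, and let
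\[g_0=f_0+\tfrac12\Bigl(\psi_0-\sum_{i=1}^{d-1}\psi_i\Bigr),\qquad g_i=f_i+\psi_i\quad\text{for $1\leq i\leq d-1$}.\]
Each $\psi_i$ has integral $0$ and is $O(\ell^{-1/3})$, while $f_i\geq\delta$. So $g_i$ is positive and has integral $f_i$. Give the $r$th site in state $i$ the parameter $\xi$ for which $L\int_0^\xi g_i=r-\frac12$.

The ends of a site in state $i$ with parameter $\xi$ have $\omega$-values $i+\xi$ and $\xi$. It follows that the number of vertices with $\omega(v)\leq x$ is $L\int_0^x\varphi^*+O(1)$, where
\begin{align*}
\varphi^*(i+\xi)&=\varphi(i+\xi)+g_i(\xi)-f_i=N_i/L\qquad\text{for $i\geq1$},\\
\varphi^*(\xi)&=\varphi(\xi)+2\bigl(g_0(\xi)-f_0\bigr)+\sum_{i=1}^{d-1}\bigl(g_i(\xi)-f_i\bigr)=N_0/L.
\end{align*}
By Lemma~\ref{l:labels}(a), we therefore have
\begin{equation}\label{e:count}
|\{v\in V(G'):\omega(v)\leq x\}|=Lx+O(1)\qquad\text{for all $x\in[0,d]$}.
\end{equation}

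Put $w(e)=R+\lfloor L\omega(e)\rfloor$ for each edge $e$ of $G'$. If $v\in V(G')$ has no neighbour in $Z$, then $w(v)$ lies in $[dR,dR+dL]$ and is within $d$ of $dR+L\omega(v)$.

If $v$ has a neighbour in $Z$, then it has only one, and $w(v)$ is within $d+dR$ of $dR+L\omega(v)$. Such a vertex lies in a marked star, and there are at most $d|Z|\leq3d^2R$ marked stars. Consider the vertices in a given position in the stars of a given marked type. Their values $L\omega(v)$ are at least $L/(6d^3R)$ away from each other and from $0$ and $dL$. As $n$ is large, their weighted degrees also lie in $[dR,dR+dL]$, and the error of $d+dR$ carries at most one of them past any given point. Hence \eqref{e:count} gives
\begin{equation}\label{e:count2}
|\{v\in V(G'):w(v)\leq dR+\tau\}|=\tau+O(1)\qquad\text{for all $\tau\in[0,dL]$}.
\end{equation}

The two ends of an absorber have the same weighted degree, since all base edges at them have weight $R$. List $V(G')$ in nondecreasing order of weighted degree, breaking ties so that the ends of each absorber are next to each other. Let $t$ assign the elements of $I$ in this order. Then (b) holds, and (a) follows from \eqref{e:count2}. Finally, there are $q(2a+2)\geq\ell^{-1/3}L$ absorbers, so the weights of consecutive absorbers differ by at most $\ell^{1/3}+1$. Together with (a), this gives (c).
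\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
Take $w$, $t$ and $\Gamma$ from Lemma~\ref{l:close}, and let $\sigma$ be a signing of the forest $F_1\cup\cdots\cup F_q$. The two ends of an absorber have opposite signs. Define
\[\eta_k=\sum_{v\in P_k}\sigma(v)\bigl(t(v)-w(v)\bigr).\]
We will permute the values of $t$ on the ends of absorbers until every $\eta_k$ is $0$.

First we make every $\eta_k$ even. For $k=1,\ldots,q-1$ in turn, if $\eta_k$ is odd, exchange the value of $t$ at an end of the last absorber of $F_k$ with its value at an end of the first absorber of $F_{k+1}$. By Lemma~\ref{l:close}(b) we can choose these two values to have different parities, so the exchange makes $\eta_k$ even. Now
\[\sum_{k=1}^q\eta_k\equiv\sum_{v\in V(G')}\bigl(t(v)-w(v)\bigr)=\sum_{x\in T_n}x-\sum_{v\in V(G)}w(v)\equiv0\pmod2,\]
and so $\eta_q$ is even too. From now on we only permute values within a part, which preserves these parities.

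Fix $k$. Of the $2a$ absorbers of $F_k$ other than the first and last, call the first $a$ \emph{coarse} and the others \emph{fine}. Write $\eta_k=\rho+\rho_1+\rho_2$, where $\rho_1$ and $\rho_2$ are the contributions of the ends of the coarse and fine absorbers respectively. By Lemmas~\ref{l:parts}(a) and~\ref{l:close}, we have $\rho=O(\ell)$. As $\ell$ is large, $|\rho|\leq a^2$ and $\Gamma\leq a$. By Lemma~\ref{l:close}(b), the terms involving $w$ cancel in both $\rho_1$ and $\rho_2$.

The ends of the coarse absorbers carry $2a$ distinct values of $t$, and successive values differ by at most $\Gamma$. If the $a$ positive ends receive the $a$ smallest values, then $\rho_1\leq-a^2$. If they receive the $a$ largest, then $\rho_1\geq a^2$. We can pass from the first arrangement to the second by exchanging successive values, and each exchange changes $\rho_1$ by at most $2\Gamma$. So some arrangement has $|\rho+\rho_1|\leq\Gamma\leq a$.

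Each fine absorber contributes $1$ or $-1$ to $\rho_2$, and we can choose which by exchanging the values at its ends. Since $\eta_k$ is even, $\rho+\rho_1\equiv a\pmod 2$. Thus we can arrange that $\rho_2=-(\rho+\rho_1)$, and then $\eta_k=0$.

After we have done this for every $k$, the function $t$ is still a bijection to $I$, and $t(v)-w(v)=O(a\Gamma)=O(\ell)$ for all $v\in V(G')$. By Lemma~\ref{l:route}, each $F_k$ has a weighting with weighted degrees $t(v)-w(v)$ and weights of absolute value $O(\ell^2)\leq R$. Add these weightings to $w$. All weights remain in $\{0,\ldots,s\}$, the vertices of $G'$ receive the values in $I$, and the other vertices keep the values in $T_n\setminus I$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{S:small}

A small component has too few vertices to contain the absorbers used above. However, it can be given nearly constant weights and a short run of weighted degrees. Lemma~\ref{l:stack} does this away from the ends of the range, and Lemma~\ref{l:ends} deals with the ends.

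\begin{lemma}\label{l:stack}
Let $H$ be a $d$-regular graph of order $h$ whose components have order at most $m$, and let $x\geq0$ be an integer. Then $H$ has a weighting with degree set $T_{x+h}\setminus T_x$ and with all weights between $\frac xd-5m^2$ and $\frac{x+h}{d}+5m^2$.
\end{lemma}

\begin{proof}
We can treat the components one after another, so we may assume that $H$ is connected. Then $d<h\leq m$ and $T_x\subseteq T_{x+h}$. The set $A=T_{x+h}\setminus T_x$ has an even sum. It is obtained from $\{x,\ldots,x+h-1\}$ by possibly decreasing the least element by $1$ and possibly increasing the greatest element by $1$.

Suppose that $H$ is bipartite. Its two sides have the same size $\mu\geq3$, and we claim that $A$ splits into two $\mu$-sets with equal sums. The sum of $2\mu$ consecutive integers has the same parity as $\mu$.
\begin{itemize}
\item If $\mu$ is even, then both or neither of the two modifications occur. So $A$ consists of $\mu$ pairs with equal sums, and we share these pairs equally.
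\item If $\mu$ is odd, then exactly one modification occurs. After a translation and possibly a reflection, $A=\{1,\ldots,2\mu-1,2\mu+1\}$. We split the six largest elements according to the pattern $1+3+7=2+4+5$. The rest form an even number of pairs with equal sums, which we share equally.
\end{itemize}
Let $t:V(H)\to A$ be a bijection, chosen to have equal sums on the two sides if $H$ is bipartite. Put $y(v)=t(v)-d\lfloor\frac xd\rfloor$. Then $|y(v)|\leq2m$, and $\sum_v y(v)$ is even because $dh$ is even. So Lemma~\ref{l:route} applies to $y$ and gives weights of absolute value at most $4m^2$. Adding $\lfloor\frac xd\rfloor$ to each weight completes the proof.
\end{proof}

\begin{lemma}\label{l:ends}
Let $K$ be a connected $d$-regular graph and let $b$ be a positive integer. There is an integer $p\geq b$, divisible by $4d|V(K)|$, such that the disjoint union of $p/|V(K)|$ copies of $K$ has a nonnegative weighting with degree set $\{0,\ldots,p-1\}$.
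\end{lemma}

\begin{proof}
Let $\kappa=|V(K)|$. Choose a vertex $z$ such that $K-z$ is connected, and is not bipartite unless $K$ is. If $K$ is bipartite, a leaf of a spanning tree will do. Otherwise, a shortest odd cycle is induced and hence not spanning, and we take $z$ as far from this cycle as possible. Let $z'$ be a neighbour of $z$, and let $W\geq\max\{b,5d\kappa^2\}$ be a multiple of $4d\kappa$.

We choose functions $y_0,\ldots,y_{W-1}$ on $V(K)$ such that each has an even sum and, for each vertex $v$, the map $r\mapsto y_r(v)$ permutes $\{0,\ldots,W-1\}$. If $\kappa$ is even, which includes the bipartite case, let $y_r(v)=r$ for all $v$. If $\kappa$ is odd, do the same except at two vertices. There, for $r=4i,4i+1,4i+2,4i+3$, use the values $4i,4i+1,4i+3,4i+2$ at the first vertex and $4i,4i+2,4i+3,4i+1$ at the second.

Give the edges of $K-z$ the weights $2\kappa W,4\kappa W,8\kappa W,\ldots$. As $K-z$ has minimum degree at least $2$, the resulting weighted degrees $m_v$ are distinct positive multiples of $W$. Put $m_z=0$.

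Now take $W$ copies of $K$ with these weights, indexed by $r\in\{0,\ldots,W-1\}$. In copy $r$, give $zz'$ weight $y_r(z)$ and the other edges at $z$ weight $0$. Let $y'$ be the restriction of $y_r$ to $K-z$, with $y_r(z)$ subtracted at $z'$. Then $y'$ has an even sum, and it has signed sum $0$ if $K$ is bipartite. So Lemma~\ref{l:route} realises $y'$ on $K-z$ with weights of absolute value at most $2\kappa W$. Adding these gives a nonnegative weighting of copy $r$ in which each vertex $v$ has weighted degree $m_v+y_r(v)$.

Together, the $W$ copies use exactly the blocks $m_v+\{0,\ldots,W-1\}$ for $v\in V(K)$. Let $p=W+\max_vm_v$. The unused values below $p$ form blocks $T_{x+W}\setminus T_x$, where $x$ is a positive multiple of $W$. Fill each of these using $W/\kappa$ further copies of $K$ and Lemma~\ref{l:stack}. The weights used are at least $\frac Wd-5\kappa^2\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
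As $G$ is regular, $s(G)-1$ is the least $s$ such that $G$ has an irregular weighting with weights in $\{0,\ldots,s\}$. The weighted degrees of such a weighting are $n$ distinct nonnegative integers with an even sum, so the largest of them is at least $\max T_n$. Hence $s(G)\geq s_n+1$. It remains to find an irregular weighting with weights in $\{0,\ldots,s_n\}$.

Take $\ell$ and $n_1$ from Theorem~\ref{t:large}, let $m=\max\{2\ell,n_1(d,0)\}$, and call a connected $d$-regular graph \emph{small} if its order is less than $m$. For each small graph $K$, let $p(K)$ be given by Lemma~\ref{l:ends} with $b=6dm^2$. Let $B$ be the sum of $2p(K)$ over the finitely many small graphs $K$, up to isomorphism. Note that $B$ depends only on $d$. We consider two cases.

\textbf{Case 1.} Suppose that at most $B$ vertices of $G$ lie in small components. Then Theorem~\ref{t:large} gives the required weighting.

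\textbf{Case 2.} Suppose that more than $B$ vertices lie in small components. Then, for some small $K$ and $p=p(K)$, we can choose disjoint subgraphs $H_1$ and $H_2$ of $G$, each of order $p$ and each a union of components isomorphic to $K$. Let $G_1$ be the union of the components that are not small, let $n'$ be its order, and let $H$ be the rest of $G$. We weight these four graphs as follows.
\begin{itemize}
\item Weight $H_1$ using Lemma~\ref{l:ends}. Its degree set is $T_p$, and its weights lie in $[0,p]$.
\item If $n'>0$, then $n'\geq n_1(d,0)$. Weight $G_1$ using Theorem~\ref{t:large} and add $\frac pd$ to every weight. Since $4d$ divides $p$, the degree set is $T_{p+n'}\setminus T_p$ and the weights lie in $[0,s_{p+n'}]$.
\item Weight $H$ using Lemma~\ref{l:stack} with $x=p+n'$. Its degree set is $T_{n-p}\setminus T_{p+n'}$. Since $p\geq6dm^2$, its weights lie in $[0,\frac nd-m^2]$.
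\item Weight $H_2$ using Lemma~\ref{l:ends}, and then replace each weight $w(e)$ by $s_n-w(e)$. Its degree set is $\{ds_n-p+1,\ldots,ds_n\}$, and its weights lie in $[s_n-p,s_n]$.
\end{itemize}
As $p\leq B$ and $n$ is large, all of these weights lie in $\{0,\ldots,s_n\}$. The first three degree sets partition $T_{n-p}$, and $\max T_{n-p}=\max T_n-p\leq ds_n-p$. So the weighting is irregular.
\end{proof}

\section{Conclusion}

The hypothesis $d\geq3$ in Theorem~\ref{t:main} is needed. For a disjoint union of triangles of order $n\equiv1\pmod4$, an irregular weighting with weights in $\{0,\ldots,s_n\}$ would have a vertex of weighted degree $0$, and its two neighbours would then have equal weighted degrees. Some lower bound on $n$ is also needed, since every complete graph of order at least $3$ has irregularity strength $3$ \cite{CJLORS}.

Theorems~\ref{t:PW} and~\ref{t:main} establish the conjecture of Faudree and Lehel at the two ends of the range of degrees. They leave the case in which $d$ tends to infinity but is at most $n^{0.8+o(1)}$. Our value of $n_0$ grows very quickly with $d$. One reason is that the states in Lemma~\ref{l:labels} occur with very small probability, and another is that Section~\ref{S:small} relies on finding many isomorphic components. It would be interesting to know whether Theorem~\ref{t:main} holds with $n_0$ bounded by a polynomial in $d$.

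\end{document}
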